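# Absorbing sets, attractors and time-periodic flows of a viscous isentropic gas for γ > 11/8

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the isentropic compressible Navier–Stokes equations in a bounded three-dimensional domain, with no-slip walls and an arbitrary bounded force. Bounded absorbing sets, global attractors and time-periodic weak solutions were known, without smallness assumptions, only for adiabatic exponents γ > 5/3. We obtain all three for every γ > 11/8. This covers the whole Lions–Feireisl range γ > 3/2, monatomic gases (γ = 5/3) and air (γ = 7/5).

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a smooth bounded domain. We study

$$
\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad
\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla p(\rho)=\operatorname{div}\mathbb S+\rho f,\qquad u|_{\partial\Omega}=0. \tag{1.1}
$$

Here $p(\rho)=\rho^\gamma$ and $\mathbb S=\mu(\nabla u+\nabla u^T)+\lambda\operatorname{div}u\,I$, with $\mu>0$ and $\lambda+\frac23\mu\ge0$. We fix the mass $\int_\Omega\rho=M>0$ and a bound $\|f\|_{L^\infty}\le F$. Put

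$$
m=\rho u,\qquad P(\rho)=\frac{\rho^\gamma}{\gamma-1},\qquad E(t)=\int_\Omega\Big(\frac{|m|^2}{2\rho}+P(\rho)\Big)dx .
$$

A *solution* on an open interval $I$ means a finite energy weak solution in the usual sense:

- $\rho\ge0$, $u\in L^2_{\rm loc}(I;H^1_0)$ and $E\in L^\infty_{\rm loc}(I)$.
- The momentum equation holds in $\mathcal D'(I\times\Omega)$.
- After extension by zero, the continuity equation holds in $\mathcal D'(I\times\mathbb R^3)$. So does
$$\partial_tb(\rho)+\operatorname{div}(b(\rho)u)=(b(\rho)-\rho b'(\rho))\operatorname{div}u$$
for every $b\in C^1[0,\infty)$ with $b'$ compactly supported.
- $E'+\int\mathbb S:\nabla u\le\int\rho f\cdot u$ in $\mathcal D'(I)$.

We use the weakly continuous representatives of $\rho$ and $m$. Then $E$ is lower semicontinuous, and $\rho\in C(I;L^1)$ by [F2, Prop. 4.3]. A solution on $\mathbb R$ is called *entire*. For a solution on $(0,\infty)$ we write $E_0=\operatorname{ess\,lim\,sup}_{t\downarrow0}E(t)$.

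### Previous results

Global solutions exist for $\gamma\ge9/5$ by Lions [L], and for $\gamma>3/2$ by Feireisl, Novotný and Petzeltová [FNP]. Two recent preprints treat smaller exponents for the unforced initial value problem. Hong, Peng and Zhu [HPZ] reach $\gamma>4/3$ on the torus and remark that this extends to bounded domains. Liu and Zhang [LZ] reach $\gamma>9/8$ on $\mathbb R^3$.

The long-time theory with a non-potential force has stayed at the threshold $5/3$.

- Feireisl and Petzeltová [FP1] proved that there is a bounded absorbing set if $\gamma>5/3$. Attractors exist in the same range [F1, FP2].
- Wang and Wang [WW] treated $\gamma=5/3$ when the mass is small.
- Time-periodic solutions with large force were constructed for $\gamma>9/5$, in a box with slip conditions, by Feireisl, Matušů-Nečasová, Petzeltová and Straškraba [FMPS]. Cai and Tan [CT] lowered the exponent to $\gamma>5/3$.

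An ideal gas has $\gamma\le5/3$. In that range it was, to my knowledge, not known whether a bounded force can drive the energy to infinity. Steady solutions for steady forces exist for all $\gamma>1$ [PW2], but this does not control other solutions.

### New results

Throughout the paper $\gamma>11/8$. The numbers $M$ and $F$ are arbitrary.

**Theorem 1 (absorbing set).** *There is $R_*=R_*(\Omega,\gamma,\mu,\lambda,M,F)$ such that every solution on $(0,\infty)$ satisfies*
$$\sqrt{E(t)}\le R_*+\big(\sqrt{E_0}-t\big)_+\qquad\text{for all }t>0 .$$

Let $\mathcal T=C(\mathbb R;L^1(\Omega)\times H^{-2}(\Omega))$, with a metric of locally uniform convergence, and let $S_t$ be the time shift. To a solution on $(0,\infty)$ we associate the trajectory $U(t)=(\rho,m)(\max\{t,1\})$ in $\mathcal T$.

**Theorem 2 (attractor).** *Every $f\in L^\infty(\mathbb R\times\Omega)$ admits an entire solution of mass $M$ and bounded energy.*

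*Let $\mathcal F\subset L^\infty(\mathbb R\times\Omega)$ be a nonempty, weak-$*$ compact, shift-invariant set of forces. Let $\mathcal A\subset\mathcal T$ be the set of entire solutions of mass $M$ and bounded energy with force in $\mathcal F$. Then:*

1. *$\mathcal A$ is nonempty, compact and shift invariant.*
2. *$\operatorname{dist}(S_tU,\mathcal A)\to0$ as $t\to\infty$, uniformly over solutions with force in $\mathcal F$ and $E_0$ in a bounded set.*
3. *For each such $U$, the measures $T^{-1}\int_0^T\delta_{S_tU}\,dt$ are tight. Their limit points as $T\to\infty$ are shift-invariant probability measures on $\mathcal A$.*

**Theorem 3 (periodic flows).** *If $f\in L^\infty(\mathbb R\times\Omega)$ is $T$-periodic in time, there is a $T$-periodic entire solution of mass $M$.*

The range $1<\gamma\le11/8$ is not settled here.

### Method

We follow the approach of Fanelli, Feireisl and Hofmanová [FFH], which builds on [FP2]. One works with entire trajectories. The defect measuring density oscillations is bounded and is damped on the whole time axis, so it vanishes. No compactness of initial data is needed. In [FFH] this is used for $\gamma>3/2$ to study ergodic averages along trajectories already known to be bounded. We use it to construct the attractor, and to remove the artificial pressure when constructing entire and periodic solutions.

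The missing ingredient is the energy bound. It comes from two estimates.

The first is a pressure tail bound that holds up to a no-slip wall and is *linear* in the energy (Section 3). It rests on a variant of Serre's determinant inequality [S] that tolerates an $L^1$ error (Section 2). Capping the Hessian of Serre's test function to accommodate viscosity is the idea of [HPZ], where it is done on the torus by optimal transport. We instead use a Bellman equation, which gives the anisotropic inequality needed at the wall.

The second is an interaction estimate in the spirit of Bony [B] and Plotnikov–Weigant [PW1] (Section 4). Together they show that a flow of large energy dissipates more than the force can supply.

**Conventions.** Fix $\beta=\gamma+15$. For $0\le\varepsilon\le1$, the *$\varepsilon$-system* is (1.1) with
$$p=\rho^\gamma+\varepsilon\rho^\beta,\qquad P=\frac{\rho^\gamma}{\gamma-1}+\frac{\varepsilon\rho^\beta}{\beta-1}.$$
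Sections 3 and 4 treat this system, with constants depending only on $\Omega,\gamma,\mu,\lambda,M,F$. In particular, Theorem 1 will hold uniformly in $\varepsilon$. We write $\mathbb K=\rho u\otimes u+pI$. For matrices, $|\cdot|$ is the operator norm.

## 2. A determinant inequality with an $L^1$ error

Coordinates in $\mathbb R^4$ are indexed by $0,1,2,3$, with $z_0=t$. Put $\Pi=\operatorname{diag}(0,1,1,1)$.

**Lemma 2.1.** *Let $A,R$ be compactly supported, integrable, symmetric $4\times4$ matrix fields on $\mathbb R^4$. Assume $A\ge0$, $R=\Pi R\Pi$ and $g=\operatorname{Div}(A-R)\in L^1$. Let $\Lambda>0$, and let $w\ge0$ be measurable with*
$$A\ge w\Pi,\qquad\det A\ge\Lambda w^3\quad\text{a.e.} \tag{2.1}$$
*Then, with an absolute constant $C$,*
$$\int w\le C\Lambda^{-1/3}\prod_{i=0}^3\|g_i\|_1^{1/3}+C\|R\|_1 .$$

**Proof.** *Step 1: reductions.* Let $W(A)$ be the largest $w$ satisfying (2.1). This function is continuous on the nonnegative matrices and positive exactly on the definite ones. By mollification and Fatou's lemma, we may assume that $A,R$ are smooth and $w=W(A)$.

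On the open set $O=\{A>0\}$ choose a smooth $v$ with $w/2\le v\le w$. It suffices to bound $J=\int\varphi v$ for all $\varphi\in C_c^\infty(O;[0,1])$.

Take $\tilde\varphi\in C_c^\infty(O;[0,1])$ equal to $1$ on $\operatorname{supp}\varphi$, and put
$$a=\tilde\varphi A/v+(1-\tilde\varphi)I .$$
Then $a$ is smooth and uniformly positive definite, and $a\ge\Pi$. On $\operatorname{supp}\varphi$ we have $A=va$ and $\det a\ge\Lambda/v$.

Choose $Q=(-L/2,L/2)^4$ containing all supports, and extend $a,\varphi$ periodically. Fix numbers $b_i>\|g_i\|_1$ and let $G=\operatorname{diag}(1/b_i)$.

*Step 2: the test function.* For small $\eta>0$ put
$$\Phi(X)=\lambda_{\min}(X)+\eta\operatorname{tr}X=\min_{|e|=1}(e\otimes e+\eta I):X .$$
There are $\kappa\in\mathbb R$ and a periodic $\theta\in C^2$ such that $\Theta=\frac\kappa2Gz\cdot z+\theta$ and $X=D^2\Theta$ satisfy
$$\min\{a:X-\varphi,\ \Phi(X)\}=0. \tag{2.2}$$

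Indeed, the left side is a minimum of affine functions of $X$. Dividing each by the value of its linear part at $G$ turns (2.2) into
$$\kappa+\min_\alpha\,(a_\alpha:D^2\theta-\varphi_\alpha)=0 .$$
This is the ergodic problem for a uniformly elliptic Bellman operator with smooth periodic coefficients. For a suitable constant $\kappa$ it has a periodic viscosity solution [E, AL]. That solution is $C^2$ by the Evans–Krylov and Caffarelli estimates [CC, Thms. 6.6 and 8.1].

By (2.2), $Y=X+\eta(\operatorname{tr}X)I\ge0$. Thus $\operatorname{tr}X\ge0$, and averaging gives $\kappa\ge0$.

The closed set $K=\{a:X=\varphi\}$ is nonempty. Otherwise $\Phi(X)=0$ everywhere, and a minimum point of $\theta$ shows that $\kappa=0$. Then $\theta$ is periodic and subharmonic, so $X=0$. This contradicts $a:X>\varphi$.

*Step 3: for every constant matrix $B\ge0$, the maximum of $B:X$ is attained on $K$.* Write $B=\sum_{i=1}^4e_i\otimes e_i$ and consider the periodic function
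$$\omega_h=\frac18\sum_{i,\pm}\Theta(\cdot\pm he_i)-\Theta .$$
Since $\Phi$ is concave and $\Phi(X)\ge0$ everywhere, we have $\Phi(X+D^2\omega_h)\ge0$.

Off $K$ we have $\Phi(X)=0$. At such a point, let $e$ be a unit eigenvector for $\lambda_{\min}(X)$. Then
$$(e\otimes e+\eta I):D^2\omega_h\ge0 .$$
By the strong maximum principle, $\omega_h$ attains its maximum on $K$. As $8h^{-2}\omega_h\to B:X$ uniformly when $h\to0$, the claim follows.

*Step 4: bounds on the Hessian.* Below, the constants in $O(\eta)$ may depend on everything except $\eta$. On $K$,
$$\lambda_{\min}(a)\operatorname{tr}X\le a:Y\le1+\eta\operatorname{tr}a\operatorname{tr}X .$$
So $\operatorname{tr}X$ is bounded on $K$ uniformly for small $\eta$, and by Step 3 it is bounded everywhere. Hence $X,Y$ are bounded and $X=Y+O(\eta)$.

On $K$ we also have $\Pi:Y\le a:Y=\varphi+O(\eta)$. Step 3 gives
$$\Pi:Y\le1+O(\eta)\quad\text{everywhere}. \tag{2.3}$$

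Off $K$, $\det Y=0$. On $K$, the arithmetic–geometric mean inequality gives
$$\det Y\le\frac{(a:Y)^4}{\det a}\le\frac{\varphi v}\Lambda+O(\eta).$$
The determinant is a null Lagrangian, so
$$\frac{(\kappa L)^4}{b_0b_1b_2b_3}=\int_Q\det X\le\frac J\Lambda+O(\eta). \tag{2.4}$$

Finally, $\theta$ is periodic and $\partial_i^2\theta\ge-\kappa/b_i-O(\eta)$. Therefore $|\partial_i\Theta|\le2\kappa L/b_i+O(\eta)$ on $Q$.

*Step 5: conclusion.* We have $A:X\ge\varphi v-O(\eta)$. By (2.3), $|R:X|\le|R|+O(\eta)$. Hence
$$J\le-\int g\cdot\nabla\Theta+\|R\|_1+O(\eta)\le8\kappa L+\|R\|_1+O(\eta).$$
Insert (2.4) and let $\eta\to0$:
$$J\le8\,(b_0b_1b_2b_3J/\Lambda)^{1/4}+\|R\|_1 .$$
Apply Young's inequality and let $b_i\downarrow\|g_i\|_1$. ∎

Near the wall the mass source $g_0$ will be large. Cutting time into suitable pieces removes it from the product.

**Lemma 2.2.** *In Lemma 2.1, assume also that $\|A_{00}(t)\|_1\le M$ for a.e. $t$ and that $A_{0k}\in L^\infty_tL^1$. For $k=1,2,3$ put*
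$$B_k=\|g_k\|_1+\int\|g_0(t)\|_1\,\|A_{0k}(t)\|_1\,dt .$$
*Then*
$$\int w\le C(M)\,(B_1B_2B_3/\Lambda)^{1/3}+C\|R\|_1 .$$

**Proof.** Let $s(t)=\int_{-\infty}^t\|g_0(\tau)\|_1d\tau$ and $\zeta_j(t)=(1-|s(t)-j|)_+$ for $j\in\mathbb Z$. Then
$$\sum_j\zeta_j=1,\qquad\sum_j|\zeta_j'|\le2s',\qquad\int\zeta_js'\le1,\qquad\int|\zeta_j'|\le2 .$$
The divergence of $\zeta_j(A-R)$ has components $g^j_k=\zeta_jg_k+\zeta_j'A_{0k}$. Thus $\|g_0^j\|_1\le1+2M$, and $\sum_j\|g_k^j\|_1\le2B_k$ for $k\ge1$.

Apply Lemma 2.1 to $\zeta_jA$, $\zeta_jR$ and $\frac14w\mathbf 1_{\{\zeta_j\ge1/2\}}$. The sets $\{\zeta_j\ge1/2\}$ cover the time axis. Summing over $j$ with Hölder's inequality gives the result. ∎

## 3. The pressure tail up to the wall

Consider a solution of the $\varepsilon$-system on $(0,3)$ such that, for some $N\ge1$,
$$E(t)\le N^2\ \text{ on }(0,3),\qquad\int_0^3\|\nabla u\|_2^2\,dt\le N. \tag{H}$$
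Then $\|m(t)\|_1\le CN$ and $\|\mathbb K(t)\|_1\le CN^2$.

All terms in the weak momentum equation are integrable up to the boundary. By approximation, we may therefore test it with Lipschitz fields that vanish on $\partial\Omega$ and have compact support in time.

Let $d$ be the signed distance to $\partial\Omega$, positive inside, and put $n=\nabla d$. Fix $d_0\le1$ such that $d$ is smooth on $\{|d|\le8d_0\}$. Let $I_1=(\frac12,\frac52)$, and fix $\psi\in C_c^\infty(I_1;[0,1])$ equal to $1$ on $[1,2]$.

**Lemma 3.1.** *For $0<\delta\le4d_0$,*
$$\int_{I_1}\int_{\{d<\delta\}}\big(\rho(u\cdot n)^2+p\big)\le C\delta W_\delta,\qquad W_\delta:=N^2+(N/\delta)^{1/2}. \tag{3.1}$$

**Proof.** Test with $\psi_1(t)\min\{d/\delta,1\}\zeta(d)n$. Here $\psi_1\in C_c^\infty(0,3)$ is nonnegative and equals $1$ on $I_1$. The cutoff $\zeta$ equals $1$ on $[0,4d_0]$ and vanishes beyond $8d_0$.

The spatial gradient of this field is $\psi_1\delta^{-1}\mathbf 1_{\{d<\delta\}}n\otimes n+O(1)$, and $\mathbb Kn\cdot n=\rho(u\cdot n)^2+p$. The viscous term is at most $C(N/\delta)^{1/2}$ by Cauchy–Schwarz. The remaining terms are at most $CN^2$. ∎

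**Proposition 3.2.** *Under (H), for every $\Lambda\ge1$,*
$$\int_1^2\int_{\{\rho>\Lambda\}}p\le C\big(N^2\Lambda^{-1/4}+N^{1/2}\Lambda^{-1/8}\big). \tag{3.2}$$
*Consequently, for $1\le q<\gamma+\frac18$,*
$$\int_1^2\int_{\{\rho>\Lambda\}}\rho^q\le C_q\big(N^2\Lambda^{q-\gamma-1/4}+N^{1/2}\Lambda^{q-\gamma-1/8}\big). \tag{3.3}$$

**Proof.** *Step 1: a nonnegative tensor.* For $\sigma>0$ put
$$
\mathbf A=\begin{pmatrix}\rho&m^T\\ m&\mathbb K+\sigma I-\mathbb S\mathbf 1_{\{|\mathbb S|\le\sigma\}}\end{pmatrix},\qquad
\mathbf R=\begin{pmatrix}0&0\\0&\mathbb S\mathbf 1_{\{|\mathbb S|>\sigma\}}\end{pmatrix}.
$$
Then $\operatorname{Div}(\mathbf A-\mathbf R)=(0,\rho f)$ and $\|\mathbf R\|_1\le CN/\sigma$. Moreover $\mathbf A\ge\rho(1,u)\otimes(1,u)+p\Pi$, so
$$\mathbf A\ge p\Pi,\qquad\det\mathbf A\ge\rho p^3. \tag{3.4}$$

*Step 2: localization to a layer.* Cover $\{0\le d\le2d_0\}$ by finitely many sets $\{\xi=1\}$. Each $\xi$ is a smooth cutoff supported in the domain of a smooth chart $y=(y^1,y^2,y^3)$ with $y^3=d$.

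Fix one chart and $0<\delta\le d_0$. Take $\zeta\in C_c^\infty((\frac12,4);[0,1])$ equal to $1$ on $[1,2]$, and put
$$\chi=\psi(t)\,\xi(x)\,\zeta(d/\delta).$$
With $D=\operatorname{diag}(1,\nabla y)$ and $j=|\det\nabla y|$, define fields of the variables $(t,y)$ by
$$A=\chi j^{-1}D\mathbf AD^T,\qquad R=\chi j^{-1}D\mathbf RD^T .$$

Test the continuity equation with $\chi\phi(t,y(x))$, and the momentum equation with $\chi\phi(t,y(x))\nabla y^k$. This shows that $g=\operatorname{Div}_{t,y}(A-R)$ is given by
$$
\begin{aligned}
jg_0&=\rho\,\partial_t\chi+m\cdot\nabla\chi,\\
jg_k&=(m\,\partial_t\chi+\chi\rho f)\cdot\nabla y^k+(\mathbb K-\mathbb S+\sigma I):\nabla(\chi\nabla y^k).
\end{aligned}
$$
By (3.4), condition (2.1) holds with $w=c\,p\,\mathbf 1_{\{\chi=1,\ \rho>\Lambda\}}$, where $c>0$ depends only on the chart. Also $\|A_{00}(t)\|_1\le M$ and $\|R\|_1\le CN/\sigma$.

*Step 3: the sources.* Assume $\sigma\ge W_\delta$. Put $e(t)=\int_{\{d<4\delta\}}\mathbb Kn\cdot n\,dx$. Then $e\le CN^2$, and $\int_{I_1}e\le C\delta\sigma$ by (3.1). Cauchy–Schwarz gives
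$$\|g_0(t)\|_1\le C\big(N+\delta^{-1}e^{1/2}\big),\qquad\|A_{03}(t)\|_1\le Ce^{1/2},\qquad\|A_{0k}(t)\|_1\le CN .$$

Next,
$$\nabla(\chi\nabla y^k)=\delta^{-1}\psi\,\xi\,\zeta'(d/\delta)\,\nabla y^k\otimes n+O(1),$$
and this field is supported in a layer of volume $O(\delta)$. Therefore
$$\|g_k\|_1\le C\sigma+\frac C\delta\iint_{\operatorname{supp}(\psi\xi)\cap\{d<4\delta\}}|\mathbb Kn\cdot\nabla y^k| .$$
For $k=3$, the spatial integral on the right is at most $e(t)$. For $k=1,2$ it is at most $CNe(t)^{1/2}$, by Cauchy–Schwarz for the nonnegative form $\mathbb K$. Since $N^2\le\sigma$, these bounds give
$$B_3\le C\sigma,\qquad B_1,B_2\le C\sigma\delta^{-1/2}.$$

Lemma 2.2, summed over the charts, now yields
$$\int_1^2\int_{\{\delta\le d\le2\delta,\ \rho>\Lambda\}}p\le C\sigma(\Lambda\delta)^{-1/3}+CN/\sigma .$$
Choose $\sigma=W_\delta+N^{1/2}(\Lambda\delta)^{1/6}$. The right side is then at most
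$$CW_\delta(\Lambda\delta)^{-1/3}+CN^{1/2}(\Lambda\delta)^{-1/6}. \tag{3.5}$$
The same argument, with $y=x$ and a fixed interior cutoff, bounds the contribution of $\{d\ge d_0\}$ by (3.5) with $\delta=1$.

*Step 4: summation.* Let $\delta_*$ be the largest number $2^{-i}d_0$ not exceeding $d_0\Lambda^{-1/4}$. Sum (3.5) over $\delta=\delta_*,2\delta_*,\dots,d_0$. The sums are geometric and are dominated by their first terms. On $\{d<\delta_*\}$ use (3.1). The total is at most
$$CW_{\delta_*}\Lambda^{-1/4}+CN^{1/2}\Lambda^{-1/8},$$
which proves (3.2).

To obtain (3.3), apply (3.2) on the sets $\{2^i\Lambda<\rho\le2^{i+1}\Lambda\}$, use $p\ge\rho^\gamma$, and sum over $i\ge0$. ∎

## 4. The absorbing set

**Lemma 4.1 (interaction estimate).** *Under (H), for $N^{-3/2}\le\ell\le1$,*
$$\int_1^2\iint_{|x-x'|\le2\ell}p(t,x)\,\rho(t,x')\,dx\,dx'\,dt\le CN^2\ell. \tag{4.1}$$

**Proof.** For $\ell\ge d_0$ this follows from the energy bound, so let $\ell<d_0$. Since $W_\ell\le2N^2$, Lemma 3.1 bounds the contribution of $\{d(x)<\ell\}$.

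For the remaining points we use two smooth functions $h$.

- The first is $h=x_1\xi(x)$, where $\xi\in C_c^\infty(\Omega)$ equals $1$ near $\{d\ge d_0\}$.
- The second is $h=H(d)$, where $H'(s)=\zeta_1(s/\ell)\zeta_2(s)$. Here $\zeta_1=0$ on $[0,\frac12]$ and $\zeta_1=1$ on $[1,\infty)$, while $\zeta_2=1$ on $[0,d_0]$ and $\zeta_2=0$ on $[2d_0,\infty)$.

At each point of $\{d\ge\ell\}$, one of them has $|\nabla h|=1$. Both are Lipschitz uniformly in $\ell$, both have $\nabla h$ compactly supported in $\Omega$, and both satisfy
$$|\nabla^2h|\le C/\ell,\qquad\int_{I_1}\int|\mathbb K:\nabla^2h|\le CN^2. \tag{4.2}$$
For the second function, the last bound follows from (3.1), because $\nabla^2h=\ell^{-1}\zeta_1'(d/\ell)\,n\otimes n+O(1)$.

Let $\alpha(s)=(s^2+\ell^2)^{1/2}$. Test the momentum equation with
$$\psi(t)\nabla h(x)\int_\Omega\alpha'\big(h(x)-h(x')\big)\rho(t,x')\,dx' .$$
Put $v=u\cdot\nabla h$. By the continuity equation, the time derivative of the integral is $-\int\alpha''(h(x)-h(x'))\,(\rho v)(t,x')\,dx'$. In particular, the test field is Lipschitz.

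After symmetrization in $x,x'$, the inviscid terms containing $\alpha''$ add up to
$$\int\psi\iint\alpha''\big(h(x)-h(x')\big)\Big[\tfrac12\rho(x)\rho(x')\big(v(x)-v(x')\big)^2+p(x)|\nabla h(x)|^2\rho(x')\Big].$$
The viscous terms are at most $CN^{1/2}/\ell\le CN^2$. All other terms are at most $CN^2$, by (4.2) and $|\alpha'|\le1$.

Finally, $\alpha''\ge0$, and $\alpha''(h(x)-h(x'))\ge c/\ell$ when $|x-x'|\le2\ell$. Adding the estimates for the two functions $h$ proves (4.1). ∎

**Proposition 4.2.** *There is $\vartheta=\vartheta(\gamma)\in(0,1)$ such that (H) implies*
$$\int_1^2\sqrt{E(t)}\,dt\le CN^{1-\vartheta}.$$

**Proof.** *Internal energy.* Taking $\Lambda=N^{1/\beta}$ in (3.2) gives
$$\int_1^2\int P\le C\int_1^2\int p\le CN+CN^{2-1/(8\beta)} .$$

*Mass in dyadic cubes.* Extend $\rho$ and $u$ by zero. Choose $J\ge0$ with $N^{-3/2}\le2^{-J}<2N^{-3/2}$. For $0\le j\le J$ and $\ell=2^{-j}$, let
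$$a_j(t)=\max_Q\ \ell^{-1}\int_Q\rho(t,x)\,dx,$$
where $Q$ runs over the dyadic cubes of side $\ell$.

Fix $s$ with $11/8<s<\min\{\gamma,3/2\}$. If $a_j\ge1$, Jensen's inequality on a maximizing cube gives
$$\ell^{-1}\int_Qp\int_Q\rho\ \ge\ a_j\ell^3(a_j\ell^{-2})^\gamma\ \ge\ a_j^{s+1}\ell^{3-2s}.$$
By (4.1),
$$\int_1^2a_j^{s+1}\,dt\le1+CN^2\ell^{2s-3}\le CN^{13/2-3s}.$$
Hence
$$\int_1^2a_j\,dt\le CN^{(13/2-3s)/(s+1)}. \tag{4.3}$$
This exponent is less than $1$ because $s>11/8$.

*Kinetic energy.* Let $u_j$ be obtained by averaging $u$ over the dyadic cubes of side $2^{-j}$. Poincaré's inequality gives $\|u-u_j\|_2\le C2^{-j}\|\nabla u\|_2$.

Set $u_{-1}=0$. Since $u_j-u_{j-1}$ is constant on the cubes of side $2^{-j}$,
$$\int\rho|u_j-u_{j-1}|^2\le4^ja_j\|u_j-u_{j-1}\|_2^2\le Ca_j\|\nabla u\|_2^2\qquad(0\le j\le J).$$
For any $\Lambda\ge1$, Sobolev's inequality then yields
$$\int\rho|u|^2\le\int_{\{\rho>\Lambda\}}\rho|u|^2+2\Lambda\|u-u_J\|_2^2+2\int\rho|u_J|^2\le C\,\Gamma(t)\|\nabla u\|_2^2,$$
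where
$$\Gamma=\|\rho\mathbf 1_{\{\rho>\Lambda\}}\|_{3/2}+\Lambda N^{-3}+(J+1)\sum_{j=0}^Ja_j .$$

Choose $\Lambda=N^b$ with $(2\gamma-\frac52)^{-1}<b<4$. This is possible because $\gamma>11/8$. By (3.3),
$$\int_1^2\int_{\{\rho>\Lambda\}}\rho^{3/2}\le C\big(N^{2-b(\gamma-5/4)}+N^{1/2}\big),$$
and both exponents are less than $3/2$.

Together with (4.3), $b<4$ and $J\le C\log N$, this gives $\int_1^2\Gamma\le CN^{1-2\vartheta}$ for some $\vartheta>0$. By Cauchy–Schwarz and (H),
$$\int_1^2\Big(\int\rho|u|^2\Big)^{1/2}dt\le C\Big(\int_1^2\Gamma\Big)^{1/2}N^{1/2}\le CN^{1-\vartheta}.$$
Decreasing $\vartheta$ to accommodate the internal energy completes the proof. ∎

**Proof of Theorem 1, uniformly in $\varepsilon\in[0,1]$.** By the energy inequality, $E$ agrees a.e. with a right-continuous function $e^2$ of locally bounded variation, where $e\ge0$. Lower semicontinuity gives $E\le e^2$ everywhere.

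Put $c=F\sqrt{M/2}$. For $0<s<t$,
$$e(t)^2+\mu\int_s^t\|\nabla u\|_2^2\le e(s)^2+2c\int_s^te. \tag{4.4}$$
In particular,
$$e(t)\le e(s)+c(t-s). \tag{4.5}$$

We claim that there is $R_0\ge3$ such that
$$e(s)\ge R_0\quad\Longrightarrow\quad e(s+3)\le e(s)-3 .$$
Suppose that $r=e(s)\ge3$ and $e(s+3)>r-3$. By (4.5), $e\le r+3c$ on $[s,s+3]$. By (4.4),
$$\mu\int_s^{s+3}\|\nabla u\|_2^2\le6r+6c(r+3c).$$
Thus (H) holds on $(s,s+3)$ with $N=Cr$. Proposition 4.2 provides a time $t\in(s+1,s+2)$ with $e(t)\le Cr^{1-\vartheta}$. Using (4.5) again,
$$r-3<e(s+3)\le Cr^{1-\vartheta}+2c .$$
This bounds $r$ and proves the claim.

It follows that $e(s+3)\le\max\{e(s)-3,\ R_0+3c\}$ for every $s$. Iterating, and using (4.5) on the last incomplete interval, we get
$$e(t)\le R_*+\big(e(s)-(t-s)\big)_+,\qquad R_*=R_0+6c+3 .$$
Let $s\downarrow0$. ∎

For an entire solution of bounded energy we may instead let $s\to-\infty$. Every such solution therefore satisfies
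$$E(t)\le R_*^2\qquad(t\in\mathbb R). \tag{4.6}$$

## 5. Compactness on the whole time axis

**Proposition 5.1.** *Let $0\le\varepsilon_n\to0$ and $\tau_n\to\infty$. Let $(\rho_n,u_n)$ solve the $\varepsilon_n$-system on $(-\tau_n,\infty)$, with mass $M$ and energy $E_n\le\bar E$. Assume that the forces satisfy $f_n\overset*\rightharpoonup f$ in $L^\infty$.*

*Then a subsequence of $(\rho_n,m_n)$ converges in $L^1\times H^{-2}$, locally uniformly in time. The limit is an entire solution of (1.1) with force $f$ and $E\le\bar E$.*

**Proof.** All space-time bounds below are on bounded time intervals, and we pass to subsequences freely. A bar denotes a weak limit.

*Step 1: bounds and products.* By (4.4), condition (H) holds on all intervals of length $3$ with one fixed $N$. Proposition 3.2 has three consequences:

- $\rho_n$ is bounded in $L^q_{t,x}$ for some $q>\max\{\gamma,3/2\}$.
- $p_n\rho_n^{1/16}$ is bounded in $L^1$, so $p_n$ is bounded in $L^{1+1/(16\beta)}$.
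- $\varepsilon_n\rho_n^\beta\to0$ in $L^1$, as one sees by splitting at $\rho_n=\Lambda$.

Hence $m_n=\sqrt{\rho_n}\cdot\sqrt{\rho_n}u_n$ is bounded in $L^2_tL^r_x$, where $r=2q/(q+1)>6/5$.

We may assume $u_n\rightharpoonup u$ in $L^2H_0^1$. By the equations, $\rho_n\to\rho$ in $C_{\rm w}L^\gamma$ and $m_n\to m$ in $C_{\rm w}L^{2\gamma/(\gamma+1)}$. In particular, $m_n\to m$ in $C_tH^{-2}$. For the bounded renormalizations used below, $b(\rho_n)\to\overline{b(\rho)}$ in $C_{\rm w}L^a$ for all $1<a<\infty$.

We use the following fact repeatedly.

$(*)$ *Suppose $v_n$ is bounded in $L^\infty L^1\cap L^2L^a$ for some $a>6/5$, and $v_n(t)\to v(t)$ in $\mathcal D'(\Omega)$ for each $t$. Then $v_n\to v$ in $L^2H^{-1}$. Moreover $v_nu_n\to vu$ against functions continuous up to $\partial\Omega$.*

Indeed, $L^1$ embeds compactly in $H^{-2}$, so $v_n\to v$ in $L^2H^{-2}$ by dominated convergence. Since $L^a$ embeds compactly in $H^{-1}$,
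$$\|v\|_{H^{-1}}\le\eta\|v\|_a+C_\eta\|v\|_{H^{-2}}\qquad\text{for every }\eta>0 .$$
This gives the first assertion. The second follows by duality for smooth test functions, and then for continuous ones by the $L^1$ bound on $v_nu_n$.

By $(*)$, $m=\rho u$ and $\rho_nu_n\otimes u_n\to\rho u\otimes u$. So the limit satisfies (1.1) with pressure $\overline{\rho^\gamma}$ and force term $\overline{\rho f}$.

*Step 2: the effective viscous flux.* We check that the argument of [L, FNP] works with these bounds. Let $b$ be a renormalization with $b(0)=0$, and put $b_n=b(\rho_n)$. Then
$$\partial_tb_n+\operatorname{div}(b_nu_n)=g_n,$$
with $g_n$ bounded in $L^2$. By $(*)$, the weak limits satisfy the corresponding equation.

Put $\Psi_n=\nabla\Delta^{-1}b_n$, $\mathcal R_{ij}=\partial_i\partial_j\Delta^{-1}$ and $\nu=2\mu+\lambda$. We have $\nabla\Psi_n\in L^\infty L^a$ for $1<a<\infty$, and $\partial_t\Psi_n\in L^2L^6$. By Step 1, $\phi\Psi_n$ is therefore an admissible test field for $\phi\in C_c^\infty(\mathbb R\times\Omega)$. It gives
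$$
\begin{aligned}
\iint\phi\,(p_n-\nu\operatorname{div}u_n)b_n={}&\iint u_n\cdot c_n-\iint\phi\,m_n\cdot\nabla\Delta^{-1}g_n\\
&+2\mu\iint u_n^i\big(b_n\partial_i\phi-\partial_j\phi\,\mathcal R_{ij}b_n\big)\\
&-\iint\Psi_n\cdot\big(m_n\partial_t\phi+(\mathbb K_n-\mathbb S_n)\nabla\phi+\phi\rho_nf_n\big),
\end{aligned}
$$
where $c_n^j=b_n\mathcal R_{ij}(\phi m_n^i)-\phi m_n^i\mathcal R_{ij}b_n$. The weak limits satisfy the analogous identity.

The commutator lemma [FNP, Lemma 3.4] states that $(v,w)\mapsto v\mathcal R_{ij}w-w\mathcal R_{ij}v$ is weakly sequentially continuous on $L^{a_1}\times L^{a_2}$ when $1/a_1+1/a_2<1$. Hence $c_n(t)$ converges weakly to the corresponding limit expression for every $t$. Also $c_n$ is bounded in $L^\infty L^1\cap L^2L^a$ for $6/5<a<r$.

Thus $(*)$ handles the first and third integrals. In the second, $m_n$ converges strongly in $L^2H^{-1}$ and $\phi\nabla\Delta^{-1}g_n$ converges weakly in $L^2H^1_0$. In the fourth, $\Psi_n$ converges uniformly. Comparing the two identities, we obtain
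$$\overline{\rho^\gamma b(\rho)}-\overline{\rho^\gamma}\ \overline{b(\rho)}=\nu\big(\overline{b(\rho)\operatorname{div}u}-\overline{b(\rho)}\operatorname{div}u\big)\quad\text{a.e.} \tag{5.1}$$

*Step 3: renormalization of the limit.* Let $T_k(z)=kT_1(z/k)$, where $T_1$ is smooth, concave and nondecreasing, equal to $z$ on $[0,1]$ and constant on $[3,\infty)$. For $Q=(t_1,t_2)\times\Omega$ put
$$\omega_k(Q)=\limsup_n\int_Q|T_k(\rho_n)-T_k(\rho)|^{\gamma+1}.$$
We have $(x^\gamma-y^\gamma)(T_k(x)-T_k(y))\ge|T_k(x)-T_k(y)|^{\gamma+1}$. By convexity, $\overline{\rho^\gamma}\ge\rho^\gamma$ and $\overline{T_k(\rho)}\le T_k(\rho)$. Therefore (5.1) gives
$$\omega_k(Q)\le\nu\int_Q\big(\overline{T_k(\rho)\operatorname{div}u}-\overline{T_k(\rho)}\operatorname{div}u\big)\le C_Q\,\omega_k(Q)^{1/(\gamma+1)}. \tag{5.2}$$
So $\sup_k\omega_k(Q)<\infty$.

By Feireisl's lemma [FN, Lemma 3.8], such a bound with exponent $\gamma+1>2$, together with weak convergence of $u_n$ in $L^2H^1$, implies that the limit of renormalized solutions is renormalized. In particular, $\rho\in C(\mathbb R;L^1)$.

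Also, $T_k(\rho)-\overline{T_k(\rho)}$ tends to $0$ in $L^1(Q)$ and is bounded in $L^{\gamma+1}(Q)$. Hence
$$T_k(\rho)-\overline{T_k(\rho)}\to0\quad\text{in }L^2(Q). \tag{5.3}$$

*Step 4: the defect of an entire trajectory vanishes.* This step is the argument of [FFH, FP2]. Let $L_k(z)=z\int_1^zT_k(s)s^{-2}ds$. Up to a linear function and a regularization at $z=0$, this is an admissible renormalization. Thus
$$\frac d{dt}\int L_k(\rho_n)=-\int T_k(\rho_n)\operatorname{div}u_n, \tag{5.4}$$
and the same holds for $(\rho,u)$.

For fixed $k$, the functions $t\mapsto\int L_k(\rho_n)$ are equicontinuous. As $k\to\infty$ they approximate $\int\rho_n\log\rho_n$ uniformly in $n$ and $t$, by the $L^\gamma$ bound. We may therefore assume that
$$Z(t)=\lim_n\int\big(\rho_n\log\rho_n-\rho\log\rho\big)(t,x)\,dx$$
exists locally uniformly. The function $Z$ is nonnegative by convexity, and it is bounded on $\mathbb R$.

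Subtract the two versions of (5.4). Let $n\to\infty$ and then $k\to\infty$, using (5.2) and (5.3). This gives
$$Z(t_2)+\nu^{-1}\limsup_k\omega_k(Q)\le Z(t_1). \tag{5.5}$$
In particular, $Z$ is nonincreasing.

We also have $|x\log x-y\log y|\le C(1+x+y)^{\gamma/2}|x-y|^{1/2}$. For $Q=(t,t+1)\times\Omega$ it follows that
$$Z(t+1)^2\le\int_t^{t+1}Z^2\le C\limsup_n\|\rho_n-\rho\|_{L^1(Q)}\le C\limsup_k\omega_k(Q)^{1/(\gamma+1)},$$
with $C$ independent of $t$. Inserting this in (5.5),
$$Z(t+1)+c\,Z(t+1)^{2\gamma+2}\le Z(t)\qquad(t\in\mathbb R).$$
Letting $t\to-\infty$ shows that the finite limit $Z(-\infty)$ is $0$. Hence $Z\equiv0$.

*Step 5: conclusion.* If $t_n\to t$, then $\rho_n(t_n)\rightharpoonup\rho(t)$ in $L^\gamma$, and the integrals of $\rho_n\log\rho_n$ at $t_n$ converge to that of $\rho\log\rho$ at $t$. Strict convexity gives strong convergence in $L^1$. Thus $\rho_n\to\rho$ in $L^1$, locally uniformly in time. Consequently $\overline{\rho^\gamma}=\rho^\gamma$ and $\overline{\rho f}=\rho f$.

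Moreover, $\sqrt{\rho_n}u_n\rightharpoonup\sqrt\rho\,u$ in $L^2_{t,x}$, and the norms converge by Step 1. So this convergence is strong. It follows that $E_n\to E$ in $L^1_{\rm loc}(\mathbb R)$ and $m_n\to m$ in $L^1_{t,x}$. The energy inequality, including the term $\int m_n\cdot f_n$, therefore passes to the limit. ∎

**Proof of Theorem 2.** For $\varepsilon>0$ and a bounded force, the $\varepsilon$-system has a global solution starting from $\rho=M/|\Omega|$, $u=0$, with $E_0$ at most the initial energy [FNP; NS, Ch. 7]. Take $\varepsilon=1/n$ and start at time $-n$. Theorem 1 bounds the energies uniformly. Proposition 5.1 then gives an entire solution of bounded energy. In particular, $\mathcal A\ne\emptyset$.

Shift invariance of $\mathcal A$ is clear. Compactness follows from (4.6) and Proposition 5.1 with $\varepsilon_n=0$.

For assertion 2, take trajectories $U_n$ with bounded $E_0$ and times $t_n\to\infty$. By Theorem 1, $S_{t_n}U_n$ has energy at most $R_*^2$ on intervals exhausting $\mathbb R$. By Proposition 5.1, a subsequence converges to a point of $\mathcal A$. This proves uniform attraction.

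For assertion 3, the map $t\mapsto S_tU$ is continuous, so by assertions 1 and 2 the forward orbit is precompact. This gives tightness. Limit measures are carried by $\mathcal A$ by assertion 2. They are invariant because $S_\tau$ changes the average over $[0,T]$ by at most $2|\tau|/T$ in total variation. ∎

## 6. Time-periodic solutions

**Proposition 6.1.** *If $f$ is bounded and $T$-periodic and $0<\varepsilon\le1$, the $\varepsilon$-system has a $T$-periodic entire solution of mass $M$.*

**Proof.** We use the approximation scheme of [FNP]. Constants may now depend on $\varepsilon$ and $T$. Space-time integrals and norms are taken over one period. For $0<\kappa\le1$ consider
$$\partial_t\rho+\operatorname{div}(\rho v)=\kappa\Delta\rho,\qquad\partial_n\rho|_{\partial\Omega}=0,\qquad\int\rho=M, \tag{6.1}$$
$$\partial_t(\rho u)+\partial_j(\rho v_ju)+\kappa(\nabla\rho\cdot\nabla)u-\operatorname{div}\mathbb S(u)=\rho f-\nabla p(\rho). \tag{6.2}$$

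*Step 1: Galerkin solutions.* Let $X_k$ be spanned by the first $k$ vector eigenfunctions of the Dirichlet Laplacian. Let $v:\mathbb R\to X_k$ be continuous and $T$-periodic.

The period map of (6.1) preserves mass. By the parabolic Harnack inequality, its kernel lies between two positive constants, uniformly for bounded $v$. It is therefore a strict $L^1$ contraction on densities of mass $M$. So (6.1) has a unique periodic solution $\rho$, bounded above and away from zero.

Projected onto $X_k$, equation (6.2) is a linear ODE for $u$. Solutions of its homogeneous part satisfy
$$\frac d{dt}\int\tfrac12\rho|u|^2=-\int\mathbb S(u):\nabla u,$$
and so decay exponentially. Hence there is a unique periodic solution $u=\mathcal Gv$. The ODE bounds $u$ and $u'$ when $v$ ranges over a bounded set. The map $\mathcal G$ is thus compact, and it is continuous by uniqueness.

Suppose $v=s\,\mathcal Gv$ with $0<s\le1$. Then $E_s=\int(\frac12\rho|v|^2+sP(\rho))$ satisfies
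$$E_s'+\int\mathbb S(v):\nabla v+s\kappa\int P''(\rho)|\nabla\rho|^2=s\int\rho f\cdot v. \tag{6.3}$$
Integrating over a period gives
$$\|\nabla v\|_2^2+s\kappa\|\nabla\rho^{\beta/2}\|_2^2\le Cs\|\rho\|_2^2 .$$
Since the mass is fixed, $\iint\rho^\beta\le C+C\|\nabla\rho^{\beta/2}\|_2^2$. As $\beta>2$, the norms $\|\nabla v\|_2$, $\|\rho\|_\beta$ and $\|\nabla\rho^{\beta/2}\|_2$ are bounded independently of $s$ and $k$.

Thus $E_s$ is bounded at some time. By (6.3) and periodicity it is bounded at all times, again independently of $s$ and $k$.

For fixed $k$, the inequality $\frac d{dt}\int\rho^2\le\|\operatorname{div}v(t)\|_\infty\int\rho^2$ also bounds $\sup_t\|\rho(t)\|_2$. Nonzero elements of $X_k$ are real analytic, hence nonzero a.e. By weak compactness, $\int\rho|v|^2\ge c_k\int|v|^2$ for all such densities. So $\sup_t\|v(t)\|_2$ is bounded independently of $s$. Schaefer's fixed point theorem gives a periodic Galerkin solution with $u=v$.

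*Step 2: the limit $k\to\infty$.* The bounds just obtained are those used in [FNP, §2]. The passage to the limit there is local in time. Here strong convergence of $\nabla\rho$ follows from the periodic identity
$$\kappa\|\nabla\rho\|_2^2=\iint\rho u\cdot\nabla\rho=-\tfrac12\iint\rho^2\operatorname{div}u. \tag{6.4}$$
We obtain a periodic weak solution of (6.1)–(6.2) with $v=u$. It satisfies (6.1) a.e., the identity (6.4) and the differential energy inequality. Renormalizing (6.1) with $\rho\log\rho$ also gives
$$\iint\rho\operatorname{div}u\le0. \tag{6.5}$$

*Step 3: bounds independent of $\kappa$.* Let $\mathcal E=1+\operatorname{ess\,sup}E$. The energy inequality over a period and (6.4) give
$$\|\nabla u\|_2^2\le C\mathcal E^{1/2},\qquad\sup_t\|\rho\|_\beta\le C\mathcal E^{1/\beta},\qquad\kappa\|\nabla\rho\|_2\le\|\rho u\|_2\le C\mathcal E^{1/4+1/\beta}.$$

Let $\mathcal B$ be the Bogovskii right inverse of the divergence. It maps mean-zero $L^\beta$ functions boundedly into $W_0^{1,\beta}$. It also satisfies $\|\mathcal B\operatorname{div}g\|_2\le C\|g\|_2$ when $g$ has zero normal trace [NS, Ch. 3].

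Test (6.2) over a period with $\phi=\mathcal B(\rho-M/|\Omega|)$, as in [FNP, §3]. We have
$$\sup_t\|\phi\|_{W^{1,\beta}}\le C\mathcal E^{1/\beta},\qquad\|\partial_t\phi\|_2\le C\|\rho u\|_2 .$$
By Hölder's inequality, every term other than the pressure term is at most $C\mathcal E^{1/2+2/\beta}$. The same bound holds for $\iint\rho|u|^2$. Hence
$$\iint\rho^{\beta+1}+\int_0^TE\,dt\le C\mathcal E^{1/2+2/\beta}.$$
By (4.5) and periodicity, $\mathcal E\le C+C\int_0^TE\,dt$. Since $\beta>4$, both $\mathcal E$ and $\iint\rho^{\beta+1}$ are bounded independently of $\kappa$.

*Step 4: the limit $\kappa\to0$.* Under these bounds, the time-local results of [FNP, §3] (see also [NS, Ch. 7]) apply. The $\kappa$-terms vanish. The weak limit satisfies the renormalized continuity equation and the momentum equation with pressure $\bar p$. For $\phi\in C_c^\infty(\Omega)$,
$$\lim_{\kappa\to0}\iint\phi\,\big(p(\rho_\kappa)-\nu\operatorname{div}u_\kappa\big)\rho_\kappa=\iint\phi\,(\bar p-\nu\operatorname{div}u)\rho .$$
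For $\phi\ge0$, monotonicity of $p$ then gives
$$\varepsilon\limsup_{\kappa\to0}\iint\phi\,|\rho_\kappa-\rho|^{\beta+1}\le\nu\iint\phi\,\big(\overline{\rho\operatorname{div}u}-\rho\operatorname{div}u\big).$$
In particular, the last bracket is nonnegative.

Renormalization and periodicity give $\iint\rho\operatorname{div}u=0$. By (6.5), the integral of the bracket is therefore nonpositive. So the bracket vanishes, and $\rho_\kappa\to\rho$ in $L^\beta$. This identifies $\bar p=p(\rho)$. The energy inequality passes to the limit as in Step 5 of Proposition 5.1. ∎

**Proof of Theorem 3.** Take the periodic solutions of Proposition 6.1 with $\varepsilon=1/n$. Each is an entire solution of bounded energy. By (4.6), their energies are at most $R_*^2$, independently of $n$. Proposition 5.1 gives a subsequence converging to an entire solution of (1.1). The limit has mass $M$ and period $T$. ∎
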